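# The Complexity of Higher-Order Pushdown Systems with Continuous Counters

Claude

*Autonomous unpublished manuscript*

## Abstract

Continuous counters over-approximate discrete ones: they hold non-negative rationals, and every instruction may be scaled by a fraction in $(0,1]$. Balasubramanian, Hague, Majumdar, Thinniyam and Zetzsche recently proved that reachability remains decidable when such counters are added to higher-order pushdown automata. Their algorithm takes Ackermannian time, and they suggested that the problem should be $k$-NEXP-complete at order $k$.

We determine the complexity at every order: the problem is $(2k-1)$-NEXP-complete. In particular it is elementary, and the suggested bound fails for every $k\ge2$. The upper bound allows any number of counters and binary numbers. The lower bound needs only a fixed set of instructions.

## 1 Introduction

Higher-order pushdown automata model programs with higher-order recursion, and counters model resources such as dynamically created threads. Combining the two makes reachability undecidable, already for weak kinds of discrete counters.

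*Continuous counters* avoid this obstacle. In [1], it is shown that the instruction sequences leading from one counter configuration to another form an effectively regular language. Hence reachability is decidable for higher-order pushdown automata with continuous counters. The resulting algorithm is Ackermannian, and it cannot be made elementary, because the finite automata involved can have non-elementary size [1].

At low orders, much better algorithms are known. Reachability with continuous counters is NP-complete for finite-state systems [3] and NEXP-complete for pushdown systems [2]. On this basis, [1] proposes $k$-NEXP as the complexity at order $k$ and leaves the question open. No primitive-recursive upper bound was known even for $k=2$.

### 1.1 Outline of Main Results

We prove that the problem is **$(2k-1)$-NEXP-complete** for every $k\ge1$. Thus each order beyond the first costs two exponentials.

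Most of the work lies in the upper bound. We never build an automaton for the counters. Instead, we remove the orders of the stack one at a time, by constructions that do not look at counter values. The difficulty is that pumping a higher-order stack inserts instructions all over a run, and a single inserted instruction can make a run infeasible. We identify a kind of pumping, called *unfolding*, that preserves feasibility at every order.

### 1.2 Implications of the Main Result

By the nondeterministic time hierarchy theorem, the problem is not in $k$-NEXP for any $k\ge2$. The upper bound also covers safe word schemes of order $k$, since these translate into order-$k$ pushdown automata in polynomial time [6]. Finally, fixing the number of counters at any sufficiently large value does not lower the complexity.

We do not treat the collapse operation, and our proof does not extend to it as it stands.

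## 2 Preliminaries and Main Results

### 2.1 Preliminaries

**Continuous counters.** A *continuous vector addition system* (CVAS) is a finite set $\Sigma\subset\mathbb Z^d$. For $\mathbf x,\mathbf y\in\mathbb Q_+^d$, the language $L_\Sigma^{\mathbf x,\mathbf y}$ contains $a_1\cdots a_m$ if there are rationals $\alpha_j\in(0,1]$ such that all partial sums $\mathbf x+\alpha_1a_1+\dots+\alpha_ja_j$ are non-negative and the last one is $\mathbf y$.

**Proposition 2.1** ([3]). *Given an NFA and $\Sigma,\mathbf x,\mathbf y$, deciding whether its language meets $L_\Sigma^{\mathbf x,\mathbf y}$ is in NP.*

A *gathering* [1] is given by an order of first appearances and an order of last appearances of some nonempty set of letters. It consists of the words with these orders in which all first appearances precede all last appearances.

Let $a_1,\dots,a_m$ be the order of first appearances in a nonempty word. The word has $j$ *rounds* if $(a_1\cdots a_m)^j$ is a (scattered) subword of it. A word with two rounds lies in a gathering.

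**Proposition 2.2** ([1]). *If a gathering meets $L_\Sigma^{\mathbf x,\mathbf y}$, then all its words with sufficiently many rounds belong to $L_\Sigma^{\mathbf x,\mathbf y}$.*

This is the Lifting Runs Theorem for Gatherings. That theorem asks for a certain subword between the first and the last appearances, and $j$ rounds provide every subword of length $j-2$ there.

**Higher-order pushdown automata.** An order-$0$ stack is a symbol, and an order-$j$ stack is a nonempty sequence of order-$(j-1)$ stacks. One may rewrite the top symbol, duplicate the top order-$(j-1)$ stack ($\mathsf{push}_j$), or remove it ($\mathsf{pop}_j$). An *order-$k$ pushdown automaton* is a nondeterministic finite automaton with $\varepsilon$-transitions that reads the top symbol of an order-$k$ stack and applies these operations.

**Finite monoids.** Write $a\le_{\mathcal J}b$ if $a\in MbM$, and $a\sim b$ if $a\le_{\mathcal J}b\le_{\mathcal J}a$. We use three standard facts:

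- If $ab\sim a$, then $a\in abM$.
- If $ab\sim b$, then $b\in Mab$.
- If $ab\sim a\sim b$, then this class contains an idempotent.

The second fact gives a cancellation rule:
$$ab\sim b\ \text{ and }\ abc=ab\quad\text{imply}\quad bc=b.\tag{1}$$
A sequence is *smooth* if each of its members is $\sim$-equivalent to its product.

The *depth* of $a$ is the largest $h$ for which there are idempotents $e_1>_{\mathcal J}\dots>_{\mathcal J}e_h\ge_{\mathcal J}a$. Let $\operatorname{rl}(M)$ be the largest depth in $M$. For an idempotent $e$, the definition gives:
$$a\ge_{\mathcal J}e\ \text{ and }\ \operatorname{depth}(e)\le\operatorname{depth}(a)\quad\text{imply}\quad a\sim e.\tag{2}$$

**Proposition 2.3** (Jecker [5]). *Every sequence of $(c|M|^4)^{\operatorname{rl}(M)}$ elements of $M$ has $c$ consecutive nonempty factors with the same idempotent product. If $M$ is a monoid of Boolean $m\times m$ matrices, then $\operatorname{rl}(M)\le(m^2+m+2)/2$.*

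### 2.2 Main Result

The *order-$k$ reachability problem* asks, given $\Sigma,\mathbf x,\mathbf y$ and an order-$k$ pushdown automaton $\mathcal A$ over $\Sigma$, whether $L(\mathcal A)$ meets $L_\Sigma^{\mathbf x,\mathbf y}$.

**Theorem 2.4.** *For every $k\ge1$, order-$k$ reachability is $(2k-1)$-NEXP-complete. Hardness holds for a fixed CVAS of dimension $10k+4$ and unary numbers.*

The upper bound for $k=1$ is from [2], so we assume $k\ge2$ until Section 8. Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. We write $E_j$ for any bound of the form $\exp_j(\operatorname{poly}(n))$, where $n$ is the input size. Note that $E_j^{E_{j-1}}=E_j$.

## 3 Key Concepts and Proof Overview

### 3.1 Proof Overview

We view a run as a term of order $0$. Its tree of calls and returns is a term of order $1$, whose tree of calls and returns is a term of order $2$, and so on. At order $k$ no stack is left, and the terms are generated by a regular tree grammar $\mathcal G_k$.

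We then go back down. Evaluating the terms of a grammar needs a stack. Replacing this stack by a bounded *summary* gives a grammar of the next lower order. Summaries introduce spurious terms, but each of them can be unfolded into a genuine one, and unfolding preserves feasibility.

We arrive at a context-free grammar $\mathcal G_1$ of size $E_{2k-1}$. Applying [2] to it would cost one exponential too many. We save that exponential by showing that a witness has a *skeleton* of size $E_{2k-1}$.

### 3.2 Terms

A signature has finitely many sorts and symbols $f\colon\sigma_1\times\dots\times\sigma_r\to\sigma$. In addition, each sort has a *choice* symbol $\vee$ of every positive arity. Terms are finite and well-sorted. We write $\mu\le\nu$ if the node $\mu$ is $\nu$ or an ancestor of $\nu$.

A *letter* is a pair $(f,j)$ of a symbol and a child index, so paths are sequences of letters. Each letter has a *type* in a finite monoid, and choice letters have type $1$. The type $\varphi(\mu,\nu)$ of a path is the product of the types of its letters.

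*Containment* is the least relation $\sqsubseteq$ on terms such that:

- $f(s_1,\dots,s_r)\sqsubseteq f(t_1,\dots,t_r)$ if $s_j\sqsubseteq t_j$ for all $j$;
- $\vee(s_1,\dots,s_r)\sqsubseteq t$ if all $s_j\sqsubseteq t$;
- $s\sqsubseteq\vee(t_1,\dots,t_r)$ if $s\sqsubseteq t_j$ for some $j$.

A *generator with order-$j$ stacks* has rules $(\sigma,\gamma)\to\rho$. Here $\rho$ is a term of sort $\sigma$ in which some leaves are pairs of a sort and a stack operation, possibly the identity. From the sort $\sigma$ and a stack with top symbol $\gamma$, the generator applies such a rule and continues at these leaves with the modified stacks. It may also output a choice node and continue in all its children from the same sort and stack. For $j=0$, we call it a *grammar*.

**Order 0.** We may assume that $\mathcal A$ begins with a $\mathsf{push}_k$, accepts exactly when it undoes it, and reads no input during $\mathsf{push}_k$ and $\mathsf{pop}_k$. A *call* is a part of a run from some configuration to the first $\mathsf{pop}_k$ that makes the outermost stack shorter than it was.

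The generator $\mathcal P_0$ simulates $\mathcal A$ along a *spine*. The spine sorts are the states, transitions are unary symbols, and acceptance is a constant. In addition, for each gathering $G$ and states $q,q'$, there is a binary *bracket* symbol of sort $q$:

- Its second child continues the spine from $q'$ after a $\mathsf{pop}_k$.
- Its first child, the *content*, simulates the skipped call. It checks that the call ends in $q'$ and reads a word of $G$, and it has a constant in place of the final $\mathsf{pop}_k$.

A *content sort* stores $G$, $q'$, the state of $\mathcal A$, the state of a polynomial-size automaton for $G$, and the progress in the current round. It also stores a bit, saved on the stack at each $\mathsf{push}_k$, telling whether the next $\mathsf{pop}_k$ ends the call. Content symbols that complete a round are *marked*.

Let $S_0$ be the set of sorts, and let $M_0$ be the monoid of subsets of $\Sigma\cup\{\#\}$ under union. The type of a spine transition is the set of instructions it reads. The letter from a bracket to its second child has the alphabet of $G$ as its type. Marked letters have type $\{\#\}$, and all other letters have type $\emptyset$.

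A choice-free term of order $0$ is a *comb*. It spells a word, with the contents read in place. A comb is *accepting* if this word lies in $L_\Sigma^{\mathbf x,\mathbf y}$ and stays there when contents are replaced by superwords from their gatherings.

**Order $i+1$.** An *exit* is a pair $r=(m,\sigma)\in M_i\times S_i$. For a set $\theta$ of exits, put $m'\theta=\{(m'm,\sigma):(m,\sigma)\in\theta\}$. The sorts in $S_{i+1}$ are the pairs $(\sigma,\theta)$ with $\sigma\in S_i$. For $i=0$ we require $|\theta|\le1$. There are three kinds of symbols.

- A *lift* of $f\colon\sigma_1\times\dots\times\sigma_r\to\sigma$ has children of sorts $(\sigma_j,\theta_j)$ and result sort $(\sigma,\bigcup_j\varphi(f,j)\theta_j)$. For $i\ge1$ we also lift binary choice. These lifts count as ordinary symbols.
- The constant $\mathsf{ret}_\sigma$ has sort $(\sigma,\{(1,\sigma)\})$.
- A symbol $\mathsf{call}$ has a *callee* of sort $(\sigma,\theta)$ and, for each $r=(m_r,\sigma_r)\in\theta$, a *continuation* of sort $(\sigma_r,\theta_r)$. Its result sort is $(\sigma,\bigcup_r m_r\theta_r)$.

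Each letter has a *left type* in $M_i$. It is $\varphi(f,j)$ for the $j$-th child of a lift of $f$, it is $m_r$ for the continuation $r$, and it is $1$ otherwise.

A term $t$ whose root has no exits is evaluated by a *walker*, which starts by entering the root:

- On entering a lift of $f$ or a choice node, it outputs $f$ or $\vee$, and it enters each child on the corresponding output branch.
- On entering a call, it enters the callee.
- On entering $\mathsf{ret}_\sigma$, it leaves this node with exit $(1,\sigma)$.
- On leaving a callee with exit $r$, it enters the continuation $r$.
- On leaving any other node with exit $(m,\sigma)$, it leaves the parent with exit $(m'm,\sigma)$, where $m'$ is the left type of the connecting letter.

The last four kinds of steps output unary choice nodes. The result is a term $\operatorname{ev}(t)$ of order $i$. Its nodes correspond to sequences of walker steps, which we call *histories*. A history enters each node of $t$ at most once. Evaluation preserves containment, since the walker on the larger term can imitate the walker on the smaller one.

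The type of a letter is a pair $(\lambda,U)$. Here $\lambda$ is its left type. The set $U$ contains $(r,\ell,r')$ if $r$ is an exit in the child's sort and the walker, leaving the child with $r$, can go on to leave the parent with $r'$ while outputting a path of type $\ell$. For choice letters, $U$ is the identity on all exits. Types are multiplied by multiplying the left types and composing these transitions. They generate a monoid $M_{i+1}$, and we write $\lambda(x),U(x)$ for the components of $x$.

Induction on terms and paths gives the next lemma. In particular, the type of a letter depends only on the letter.

**Lemma 3.1.** *Let $\mu\le\nu$, and let $\nu$ have sort $(\sigma,\theta)$.*

1. *After entering $\nu$, the walker can leave it with $r=(m,\sigma')$ iff $r\in\theta$. The output then has type $m$.*
2. *After entering $\mu$, it can enter $\nu$. The output then has type $\lambda(\varphi(\mu,\nu))$.*
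3. *After leaving $\nu$ with $r\in\theta$, it can leave $\mu$ with $r'$ and output type $\ell$ iff $(r,\ell,r')\in U(\varphi(\mu,\nu))$.*

A term of order $i$ is *accepting* if $\operatorname{ev}^i(t)$ contains an accepting comb.

**Sizes.** Since $|\theta|\le1$ at order $1$, both $S_1$ and $M_1$ have size $E_1$. For $i\ge2$, the monoid $M_i$ embeds into Boolean matrices of dimension $E_{i-1}$. Hence
$$|S_i|,|M_i|\le E_i\quad(i\ge1),\qquad \operatorname{rl}(M_i)\le E_{i-1}\quad(i\ge2).$$

Call $(\sigma,\theta)$ a content sort if $\sigma$ is one. Below a node with a content sort, only content sorts with the same $G$ and $q'$ occur. At order $0$ there are polynomially many of these, and they involve only two types. So *below such a node, the three bounds are one exponential smaller*.

### 3.3 From Automata to Grammars

**Lemma 3.2.** *For $1\le i\le k$, one can construct in time $E_i$ a generator $\mathcal P_i$ of order-$i$ terms with order-$(k-i)$ stacks such that:*

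1. *if $\mathcal P_i$ generates $t$, then $\mathcal P_{i-1}$ generates $\operatorname{ev}(t)$;*
2. *each choice-free term of $\mathcal P_{i-1}$ is contained in $\operatorname{ev}(t)$ for some choice-free term $t$ of $\mathcal P_i$.*

*Proof.* Let $\mathcal P_{i-1}$ have order-$j$ stacks. If $i\ge2$, add explicit rules for binary choice. In each right-hand side, lift all symbols, replace each leaf with operation $\mathsf{pop}_j$ by $\mathsf{ret}$, and replace each leaf with operation $\mathsf{push}_j$ by a $\mathsf{call}$ whose children are leaves with the identity operation. Do this in all well-sorted ways. The initial sort is paired with $\emptyset$. Right-hand sides have size $E_{i-1}$ (constant size if $i=1$), which gives the bound.

Claim 1 holds because the walker keeps track of the outermost stack. For claim 2, cut the derivation at matching pushes and pops and translate the fragments by induction. After a callee has been translated, each of its exits $(m,\sigma)$ needs a continuation. We take the lifted choice between all fragments that follow a return from this callee in sort $\sigma$. For $i=1$ there is at most one such fragment, because contents do not return. ∎

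We put $\mathcal G_k=\mathcal P_k$. We always assume that grammar rules have the form $X\to f(X_1,\dots,X_r)$ and that every nonterminal derives a term.

### 3.4 The Three Ingredients

A *parse* of a term $t'$ over a term $t$ labels some nodes of $t'$, called *real*, with nodes of $t$ of the same sort. The root is labelled with the root. A real node $p$ with label $\nu$ is of one of two kinds.

- It is *faithful*: it carries the same symbol as $\nu$, and its children are real and labelled with the corresponding children of $\nu$.
- It is the *source* of a *jump* to a real proper descendant $\hat p$, the *target*, whose label $\xi$ is an ancestor of $\nu$.

No other nodes are real. Each jump has an *anchor* $\mu\le\xi$. It is an *$N$-jump* if:

- **(J1)** $\varphi(\mu,\nu)\,\varphi(p,\hat p)=\varphi(\mu,\xi)$;
- **(J2)** the path from $\xi$ to $\nu$ splits into $N$ nonempty paths with types $\le_{\mathcal J}\varphi(\mu,\xi)$.

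We call $t'$ an *$N$-unfolding* of $t$ if it has a parse in which all jumps are $N$-jumps. Intuitively, $t'$ may insert foreign material after a long repetitive path, provided that it then replays this path.

**Theorem 3.3 (Unfolding).** *There are numbers $N_0=1$ and $N_i\le E_i$ such that every $N_i$-unfolding of an accepting term of order $i$ is accepting.*

**Theorem 3.4 (Summaries).** *Let $2\le i\le k$. From a grammar $\mathcal G$ of order-$i$ terms, one can construct a grammar $\mathcal G'$ of order-$(i-1)$ terms, in time exponential in $(E_i|\mathcal G|)^{O(\operatorname{rl}(M_i))}$, such that:*

1. *if $\mathcal G$ generates $t$, then $\mathcal G'$ generates $\operatorname{ev}(t)$;*
2. *if $\mathcal G'$ generates an accepting term, then so does $\mathcal G$.*

Put $\mathcal G_{i-1}=\mathcal G_i'$. Then $\mathcal G_i$ is constructed in time $E_{2k-i}$.

We read $\mathcal G_1$ as a context-free grammar. Choices become unit rules, lifted transitions become $X\to aY$ or $X\to Y$, and constants become $X\to\varepsilon$. Calls become $X\to YZ$, or $X\to Y$ if there is no continuation. Brackets become $X\to[Y]_GZ$. A content nonterminal is *unbounded* if it derives words with arbitrarily many rounds.

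A *skeleton* is a derivation tree of this grammar in which three abbreviations are available:

- A nonterminal that derives $\varepsilon$ may be a leaf.
- Each $[Y]_G$ is a leaf standing for $G$, and $Y$ must be unbounded.
- A *loop rule* $X\to G\,X\,G'$ may be used if $X\Rightarrow^*uXv$ with $u\in G$ and $v\in G'$. Here each of $G,G'$ is a gathering or $\{\varepsilon\}$.

The language of a skeleton is thus a concatenation of instructions and gatherings.

**Theorem 3.5 (Skeletons).** *If $L(\mathcal A)$ meets $L_\Sigma^{\mathbf x,\mathbf y}$, then so does the language of some skeleton of size $E_{2k-1}$. If the language of any skeleton meets $L_\Sigma^{\mathbf x,\mathbf y}$, then $\mathcal G_1$ generates an accepting term.*

*Proof of the upper bound in Theorem 2.4.* Construct $\mathcal G_1$ and guess a skeleton of size $E_{2k-1}$. Its abbreviations can be checked in time polynomial in $|\mathcal G_1|$ and $n$, by the usual emptiness and finiteness tests for context-free grammars, after taking products with automata for gatherings. Then apply Proposition 2.1 to the language of the skeleton.

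Theorem 3.5 shows that positive instances are accepted. Conversely, suppose the algorithm accepts. By Theorems 3.5 and 3.4, $\mathcal G_k$ generates an accepting term. By Lemma 3.2, $\mathcal P_0$ generates an accepting comb, and its word lies in $L(\mathcal A)\cap L_\Sigma^{\mathbf x,\mathbf y}$. ∎

The next three sections prove the three ingredients.

## 4 Unfoldings

Let $p$ be real and let $\nu$ be its label or an ancestor of its label. We write $p[\nu]$ for the last real node with label $\nu$ on the path from the root to $p$. It exists because labels advance only one edge at a time. Induction on the number of edges and jumps, using (J1), gives:

**Lemma 4.1.** *Let $p\le p'$ be real with labels $\nu,\nu'$. If $\mu\le\nu$, and all jumps between $p$ and $p'$ have anchors $\ge\mu$, then $\varphi(\mu,\nu)\varphi(p,p')=\varphi(\mu,\nu')$.*

### 4.1 Order Zero

We first prove Theorem 3.3 for $i=0$. Let $\kappa$ be an accepting comb in $t$. We select a comb $\kappa'$ in $t'$ as follows. At faithful choice nodes we choose as $\kappa$ does, at a source we follow the jump, and elsewhere we choose arbitrarily.

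By the sorts, each jump stays either on the spine or inside one content. So each real bracket of $\kappa'$ spells a superword of the corresponding content of $\kappa$, and this superword lies in the same gathering.

Let $w'$ be obtained from $\kappa'$ by enlarging contents, and fix a position of $w'$. We claim that some word of $L_\Sigma^{\mathbf x,\mathbf y}$ embeds into $w'$ using this position. The real spine nodes of $\kappa'$ walk along the spine of $\kappa$, advancing one symbol at a time and sometimes jumping back. When the walk is at a symbol, all earlier symbols have been met in order, and all later ones will be.

If the position belongs to a real symbol, this gives the embedding. For a bracket, we use the word of $\kappa$ with that one content enlarged as in $w'$.

Otherwise, the position is produced during a jump from $\nu$ back to $\xi$. Its instruction $a$ belongs to $\varphi(p,\hat p)\subseteq\varphi(\mu,\xi)\subseteq\varphi(\xi,\nu)$. So the word of $\kappa$ has an $a$ between $\xi$ and $\nu$. We embed the part preceding this $a$ before the jump, and the part following it after the jump.

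Each embedding gives a run on $w'$ from $\mathbf x$ to $\mathbf y$ in which some fractions may be zero. The average of these runs, over all positions, has only positive fractions. Hence $\kappa'$ is accepting. ∎

It remains to show that evaluation turns $N_i$-unfoldings into $N_{i-1}$-unfoldings. Fix $i\ge1$, and write $M=M_i$ and $N=N_{i-1}$.

### 4.2 Windows

Let $x_1,\dots,x_K\in M$ be smooth. An *ascent* consists of exits $r_{K-1},\dots,r_1$ and output types $\ell_a$ with $(r_a,\ell_a,r_{a-1})\in U(x_a)$. A *window* consists of indices $1\le a_0<\dots<a_{N+1}<K$ such that:

- the exit $r=r_{a_j}$, the product $x_1\cdots x_{a_j}$ and the element $x_{a_j+1}$ do not depend on $j$;
- the outputs from $a_{j+1}$ to $a_j$ all have the same idempotent type $\ell$.

The window is *completed* when the ascent reaches $a_0$. By the pigeonhole principle and Proposition 2.3, there is $K=K_i\le E_i$, with $K\ge N+2$, for which every ascent has a window.

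**Lemma 4.2.** *Put $a=a_0$ and $a'=a_N$. If $z\in x_{a'+1}M$ and $x_1\cdots x_{a'}z=x_1\cdots x_a$, then $(r,\ell,r)\in U(z)$.*

*Proof.* Let $x=x_1\cdots x_a$ and $y=x_{a+1}\cdots x_{a'}$. Then $xy=x=xz$ and $x\sim y$. By (1), $yy=y=yz$. Smoothness gives $x_{a'+1}=x_{a+1}\in yM$. So $z\in yM$, and $z=yz=y$. Finally, the ascent itself shows that $(r,\ell,r)\in U(y)$. ∎

If an output of type $\ell$ is inserted at $a$ and leads back to the point $a'$ of the ascent, it forms an $N$-jump, with anchor at $a_{N+1}$. We call this an *upward jump*.

### 4.3 Tidy Parses

Let $L=\operatorname{rl}(M)$. The root of $t$ has *level* $L+1$. The level of any other node $\nu$ is the largest $h\le L$ such that the path from the nearest proper ancestor of level $\ge h$ to $\nu$ has depth $\ge h$. The definition has two consequences:

- A nonempty path of depth $\ge h$ contains a node of level $\ge h$ besides its first node.
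- On a path of depth $h$, the levels above $h$ increase strictly. So at most $L$ nodes on it have such a level.

On each branch, consider the nodes of level $h$ that follow a given node of higher level and precede the next one. Starting from the top, cut them into *groups* $b_0,\dots,b_{2K}$.

A jump $A$ is *tidy* if its anchor $\mu_A$, its target label $\xi_A$ and its source label $\nu_A$ are $b_0$, $b_1$ and $b_{2K}$ for some group, the types $\varphi(b_{j-1},b_j)$ form a smooth sequence, and (J1) holds. We write $c_A=b_K$ for the *midpoint*, and $p_A,\hat p_A$ for the source and the target. The jump is *active* at a real node $q\ge\hat p_A$ if all labels from $\hat p_A$ to $q$ are $\ge\xi_A$.

**Lemma 4.3.**

1. *Suppose all jumps above $q$ are tidy. Each of them is active at $q$, or is followed by a jump that is active at $q$ and has a strictly higher anchor.*
2. *Suppose all jumps are tidy, $A$ is active at $q$, and the label of $q$ lies on the path of the group of $A$. Then all jumps between $p_A[\xi_A]$ and $q$ have anchors $\ge\mu_A$. Moreover, $\varphi(p_A[b_j],p_A[b_{j+1}])=\varphi(b_j,b_{j+1})$ for $1\le j<2K$.*

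*Proof.* The path of a group contains no node of higher level, and no node of its own level besides the $b_j$. If $B$ is not active, some later jump $C$ has $\xi_C<\xi_B\le\nu_C$. Then $B$ has a lower level than $C$, so $\xi_C<\mu_B$. Iterating proves claim 1.

For claim 2, it therefore suffices to consider jumps active at $p_A$, at $q$, or at $p_A[b_{j+1}]$. Their target labels lie on the path of the group. Such a jump either has target label $b_1$ and anchor $b_0$, or it has a lower level and its anchor and target label lie strictly between two consecutive nodes of the group. Between $p_A[b_j]$ and $p_A[b_{j+1}]$ only the second kind occurs, so Lemma 4.1 applies with $\mu=b_j$. ∎

Put $N_i=(L+1)(4K+2)$.

**Lemma 4.4.** *Every $N_i$-unfolding has a parse in which all jumps are tidy.*

*Proof.* Consider a parse in which each jump is tidy or an $N_i$-jump. We reduce the number of untidy jumps. Take a topmost one, with source $p^*$ labelled $\nu$. Walk down from $p^*$, taking all jumps and otherwise moving towards $\nu$, until a faithful node labelled $\nu$ is reached. Let $B$ be a jump on this walk with the highest anchor $\mu$.

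We first find a smooth group $b_0,\dots,b_{2K}$ such that $\mu\le b_0$, the path from $\mu$ to $b_1$ has a type equivalent to $\varphi(b_0,b_1)$, and $B$ jumps from a label $\ge b_{2K}$ to a label $\le b_1$.

If $B$ is tidy, take its own group. Otherwise, (J1) and (J2) show that the $N_i$ factors, their product, and the path from the anchor to the target label all lie in one class, which contains an idempotent. Let $h$ be its depth. Each factor contains a node of level $\ge h$, and at most $L$ of these nodes have a larger level. So we find $4K+1$ consecutive nodes of level $h$, and among them a group. By (2), the paths between its nodes lie in the same class.

Let $p=p^*[b_{2K}]$. There are two cases.

*All jumps between $p$ and $p^*$ have anchors $\ge\mu$.* Let $p'$ be a node labelled $b_1$ that the walk reaches after taking $B$. Lemma 4.1 gives $\varphi(\mu,b_{2K})\varphi(p,p')=\varphi(\mu,b_1)$. By (1), this also holds with $b_0$ in place of $\mu$. So we may declare a tidy jump from $p$ to $p'$.

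*Some jump between $p$ and $p^*$ has an anchor above $\mu$.* Let $C$ be one with the highest anchor. It is tidy, and by Lemma 4.3 it is active at $p^*$. Hence $b_{2K}<\xi_C\le\nu$, and after $B$ the walk reaches another node labelled $\xi_C$. By Lemma 4.1, we may make that node the target of $C$.

In both cases we discard the bypassed real nodes. This removes the untidy jump at $p^*$ and creates no other. ∎

### 4.4 Evaluation Preserves Unfoldings

**Proposition 4.5.** *If $t'$ has a tidy parse over $t$, then $\operatorname{ev}(t')$ is an $N$-unfolding of $\operatorname{ev}(t)$.*

Together with Lemma 4.4 and Section 4.1, this proves Theorem 3.3.

*Proof.* We parse $\operatorname{ev}(t')$ from the top down. At each of its real nodes, the walker on $t'$ enters or leaves a real node $q$. The label is a history $g$ on $t$ that enters the label of $q$, or leaves it with the same exit. We write $g[\nu]$ for the prefix of $g$ that ends by entering $\nu$.

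The danger is that the walker on $t'$ leaves the target of a jump and runs into foreign material. We prevent this by making an upward jump earlier, from the replay back into the first pass. The following invariant guarantees that there is always time to do so.

**The invariant.** The *effective ancestors* of $q$ are the nodes $q[\nu]$ for proper ancestors $\nu$ of its label. Put $q_A=p_A[c_A]$, and call all nodes of this form *loaded*. A history that enters $c_A$ and then leaves $b_{K-1},b_{K-2},\dots$ performs an ascent over the types $\varphi(b_{j-1},b_j)$. A window of this ascent is an *$A$-window*.

By induction on the depth of $q$, we call $(g,q)$ *good* if:

- **(a)** for each loaded effective ancestor $q'=q[\nu]$, the pair $(g[\nu],q')$ is good;
- **(b)** for each jump $A$ active at $q$, the history $g$ completes no $A$-window, and it has a prefix $g_A$, in which $c_A$ has been entered but not left, such that $(g_A,q_A)$ is good.

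The root pair is good. We keep the current pair good, except that the last step of $g$ may have completed a window. There are three cases.

**Case 1: the last step completes an $A$-window, where $A$ is active at $q$.** With $a,a'$ as in Lemma 4.2, the node $q$ has label $b_a$. Let $q'=p_A[b_{a'}]$ and $z=\varphi(q',q)$. By Lemmas 4.1 and 4.3, $z$ satisfies the hypotheses of Lemma 4.2. So the walker on $t'$ can go on to leave $q'$ with the same exit and with output type $\ell$. We make this upward jump. The new label is the prefix $g'$ of $g$ that ends by leaving $b_{a'}$.

We check that $(g',q')$ is good. The history $g'$ extends $g_A$. Every effective ancestor of $q'$ is one of $q_A$, and every jump active at $q'$ is active at $q_A$. So (a) and the prefixes required in (b) are inherited from $(g_A,q_A)$.

Let $B$ be active at $q'$. If $\xi_B\le\xi_A$, then $B$ is active at $q$, so the proper prefix $g'$ of $g$ completes no $B$-window. Otherwise, $B$ has a lower level and no node of its group is $\ge b_{a'}$. Between $g_A$ and $g'$, only nodes $\ge b_{a'}$ are left. So again no $B$-window is completed.

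**Case 2: the walker enters a source $q=p_A$.** Put $g'=g[c_A]$. By (a), the pair $(g',q_A)$ is good. Starting at $q_A$, we move down in $t'$ by the following rules:

- From a loaded node $q_B$, move to $\hat p_B$. The first move uses $B=A$.
- At an unloaded node, stop if its label is $c_A$. Otherwise, move to the child towards $c_A$.

All labels met lie between $\xi_A$ and $c_A$. We never meet a source $p_B$: its group would have a lower level, and we would already have turned away at $q_B$.

Each node met forms a good pair with $g'$. Indeed, no loaded effective ancestor is added. For a newly active jump $B$ we can take $g_B=g'$, because $c_B\le c_A$, and no ascent for $B$ has begun.

Since $t'$ is finite, we stop at some node $q'$ with label $c_A$. By Lemmas 4.1 and 4.3,
$$\varphi(\mu_A,\nu_A)\,\varphi(p_A,q')=\varphi(\mu_A,c_A).$$
We let the walker on $t'$ descend from $p_A$ to $q'$, and we declare this a jump from $g$ to $g'$ with anchor $g[\mu_A]$. Applying $\lambda$ to the equation gives (J1), by Lemma 3.1. The $K$ parts between the entries of $b_K,\dots,b_{2K}$ give (J2).

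**Case 3: otherwise.** We make the current node of $\operatorname{ev}(t')$ faithful. If the walker enters $q$, then $q$ is faithful, and both walkers take the same steps. If it leaves $q$, then $q$ is not the target of a jump $A$: otherwise $g$ would have entered $c_A$ and left $b_1$, and so it would complete an $A$-window. Hence $q$ is the child of a faithful node, and again both walkers take the same step.

These steps preserve (a) and (b), except that they may complete a window. Since $\operatorname{ev}(t')$ is finite, the construction terminates. ∎

## 5 Stack Summaries

We prove Theorem 3.4. Fix $i$ and $\mathcal G$, and put $K=K_i$.

### 5.1 The Construction

A *frame* is a rule of $\mathcal G$ together with a child index. The machine $\mathcal M$ imitates the walker while choosing the term on the fly. Its stack is the sequence of frames from the start symbol to the current node. Its state says whether it enters that node or leaves it, and with which exit. It may also output choice nodes without changing its configuration.

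Every configuration derives a term, Lemma 3.1 holds for $\mathcal M$, and $\mathcal M$ generates $\operatorname{ev}(t)$ for every term $t$ of $\mathcal G$. Conversely, suppose $\mathcal M$ generates $s$. Form a term $t$ that has, for each stack used, a choice node over all rules applied there, and complete it arbitrarily. Then $s\sqsubseteq\operatorname{ev}(t)$. So if $\mathcal M$ generates an accepting term, then so does $\mathcal G$.

The $j$-th frame of $X\to f(X_1,\dots,X_r)$ gets the type $(X,\varphi(f,j),X_j)$. We put $(X,x,Y)(Y,y,Z)=(X,xy,Z)$, and all other products are $0$. With $0$ and $1$ adjoined, the triples form a monoid $\hat M$ with $\hat L=\operatorname{rl}(\hat M)\le\operatorname{rl}(M_i)+2$. We write $\psi(w)$ for the type of a word of frames, and we only consider words with nonzero type.

Positions in a stack get levels as in Section 4.3, now with respect to $\hat M$. The positions of level $>h$ cut a stack into *$h$-stretches*, separated by single frames. A $0$-stretch is empty. For $h\ge1$, the $h$-stretches are the words of depth $\le h$, and the levels inside one of them depend only on that word.

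**Summaries.** The $0$-summary is empty. For $h\ge1$, the positions of level $h$ cut an $h$-stretch into $v_1\gamma_1\cdots v_m\gamma_mv'$, where the $\gamma_j$ are frames and $v_j,v'$ are $(h-1)$-stretches. Each $v_j\gamma_j$ has depth $\ge h$. Its *cell* is the pair consisting of the $(h-1)$-summary of $v_j$ and the frame $\gamma_j$.

Consider the graph on the nonzero elements of depth $\le h$, with an edge from $x$ to $x\psi(C)$ for each possible cell $C$. The cells of a stretch trace a path from $1$ in this graph. A *segment* is a maximal nonempty sequence of consecutive cells whose edges lie inside one strongly connected component. There are fewer than $|\hat M|$ segments, and fewer than $|\hat M|$ cells outside segments.

If a segment has more than $3K$ cells, its *middle* is the part between its first $2K$ and its last $K$ cells. The *$h$-summary* is the sequence of cells, with every middle replaced by its type, followed by the $(h-1)$-summary of $v'$. It determines the type of the stretch, and it can be updated when a frame is appended. Its length is $(K|\hat M|)^{O(h)}$.

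The *$h$-view* of a stack is obtained by summarizing all its $h$-stretches. The machine $\mathcal M_h$ works on $h$-views, and it may take any step that is possible for some stack with the current view. Thus $\mathcal M_0=\mathcal M$, while $\mathcal M_{\hat L}$ has finitely many configurations. We take the latter as $\mathcal G'$. The time bound and claim 1 of Theorem 3.4 follow.

**Lemma 5.1.** *The cells of a segment form a smooth sequence. A segment $v$ starting at the vertex $x$ extends to a word $\bar v$ of cells that returns to $x$, has an idempotent type, and satisfies $\psi(\bar v)\psi(C)=\psi(C)$ for the first cell $C$ of $v$.*

*Proof.* Close $v$ to a cycle and take an idempotent power, of type $e$. Since $xe=x$, the depth of $e$ is at most $h$. Each cell has depth at least $h$, so it is equivalent to $e$ by (2). Since $e\in\psi(C)\hat M$, we get $\psi(C)\in e\hat M$. ∎

We call $\bar v$ a *loop*. Inserting a cycle at the current vertex leaves all later levels unchanged. It also creates no position of level $>h$, since the types measured from earlier such positions stay in their $\sim$-classes.

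### 5.2 Soundness

For claim 2, we show that if $\mathcal M_h$ generates an accepting term, then so does $\mathcal M_{h-1}$.

A path of $\mathcal M_{h-1}$ is a path of $\mathcal M$ in which the stack is occasionally exchanged for one with the same view. An exchange preserves the type of the part above any position of level $\ge h$. By Lemma 3.1, this type and the state determine the type of the output since that position was entered. They also determine the possible outputs and exits until it is left. So parts 2 and 3 of Lemma 3.1 remain true in $\mathcal M_{h-1}$ for such positions.

We introduce two extra moves, which produce no output.

- A *switch* applies when the stack ends with a segment. It replaces the middle of that segment by another middle of the same type.
- A *deletion* replaces a stack $wgyg$ by $wg$. Here $gyg$ lies in one segment, $g$ has $K$ cells, and $\psi(gyg)=\psi(g)$.

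The stack chosen for a step of $\mathcal M_h$ influences the next view through its level-$h$ middles only if the step pops the last frame of a segment. Hence every term of $\mathcal M_h$ is generated by $\mathcal M_{h-1}$ with switches. We first trade switches for deletions, and then remove the deletions. In both steps, Theorem 3.3 preserves acceptance.

**Lemma 5.2.** *Every term $s$ of $\mathcal M_{h-1}$ with switches has an $N_{i-1}$-unfolding generated by $\mathcal M_{h-1}$ with deletions.*

*Proof.* For a vertex $x$ and a word $u$ of $K$ cells, consider the segments $v$ that occur in the derivation of $s$, start at $x$ and begin with $u$. There are finitely many. Let $Z_{x,u}$ be the concatenation of their loops $\bar v$.

We simulate the derivation on a stack in which some segments are *padded*. This means that they are preceded by a nonempty product $\Lambda$ of loops from $Z_{x,u}$. By Lemma 5.1, $\psi(\Lambda)$ is a left identity for the segment and its nonempty prefixes of cells. Segments with at least $2K$ cells will be padded, and padded segments will have at least $K$ cells. We copy all steps, with three exceptions.

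*An unpadded segment $v$ reaches $2K$ cells.* We push the rest of $\bar v$, then $Z_{x,u}^R$ for a large number $R$, and then $u$ again. Side branches of this output are completed arbitrarily. We resume the simulation at the node of $s$ where the $K$-th cell of $v$ was completed. The segment is now padded.

This is an $N_{i-1}$-jump, anchored at the node where the start of $v$ was entered. Indeed, switches never change the first $2K$ cells of a segment, nor the type of the stack above a boundary between them. So the outputs between these entries have the left types of the cells. Smoothness gives (J2), and $\psi(\bar vZ_{x,u}^Ru)=\psi(u)$ gives (J1).

*The derivation switches from $v=v_0g$ to $v'=v_0'g$, where $g$ consists of the last $K$ cells.* Write the padding as $\Lambda_1\bar v'\Lambda_2$, using the last occurrence of $\bar v'$. We have $\psi(\bar v'\Lambda_2v)=\psi(v)=\psi(v')$. By (1), a deletion turns $\Lambda_1\bar v'\Lambda_2v$ into $\Lambda_1v'$. This uses up at most one complete copy of $Z_{x,u}$.

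*The derivation is about to pop from the $K$-th cell of a padded segment.* Since $\Lambda$ begins with $u$, a deletion turns $\Lambda u$ into $u$. The segment is now unpadded.

The simulation is finite. Otherwise, some branch has infinitely many jumps. Among the nodes of $s$ at which it resumes infinitely often, let $\zeta$ be closest to the root. From some point on, the branch stays in the subterm at $\zeta$.

After resuming at $\zeta$, the segment concerned stays padded until the cell completed at $\zeta$ is popped. A jump resumes at the completion of a cell that is still on the stack, so jumps within this subterm cannot bring that cell back. But resuming at $\zeta$ again would require the cell to be present and its segment to be unpadded. This is a contradiction.

The placement of the jumps does not depend on $R$. So we can choose $R$ larger than the number of switches on any branch of the simulation. ∎

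**Lemma 5.3.** *If $\mathcal M_{h-1}$ generates an accepting term with deletions, then it generates one without them.*

*Proof.* Take a deletion from $wgyg$ to $wg$ with no further deletion below it. We omit it and copy the subsequent derivation, using the upper copy of $g$. By smoothness, $\psi(gy)$ is a left identity for every nonempty prefix of cells of $g$. So copying is possible until the first cell of $g$ is touched.

Before that happens, a branch must complete a window in its ascent through $g$. At the first such window, the part of the stack from boundary $a'$ in the lower copy to boundary $a$ in the upper copy satisfies the hypotheses of Lemma 4.2. We pop this part as an upward jump, completing side branches arbitrarily. We arrive in exactly the configuration that the original derivation had at $a'$, and we attach the original subterm.

The result is an $N_{i-1}$-unfolding with one deletion fewer. ∎

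This completes the proof of Theorem 3.4.

## 6 Small Skeletons

We prove Theorem 3.5. The main point is that a content with $E_{2k-1}$ rounds can be pumped. This saves an exponential because types inside a content do not record alphabets.

### 6.1 Pumping Contents

Fix a term $t_k$ of $\mathcal G_k$ and put $t_{i-1}=\operatorname{ev}(t_i)$. We derive $t_{i-1}$ in $\mathcal G_{i-1}$ by summarizing the actual stacks of the walker on $t_i$.

A *content path* starts at a node with a content sort. Suppose that some of its letters, other than choice letters, are *distinguished*. A *$c$-factorization* of the path is a factorization $uv_1\cdots v_cu'$ in which all $v_j$ have the same idempotent type $e$ and each contains a distinguished letter.

A *$j$-fold copy* of this factorization is a path that ends in the same sort and splits into paths of types $\varphi(u),e,\dots,e,\varphi(u')$, with at least $j$ factors $e$. A content path of $t_i$ is *$c$-pumpable* if it has a $c$-factorization such that, for every $j$, the nonterminal at its first node derives a term with a $j$-fold copy starting at the root.

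Put $c_0=1$. By the smaller bounds inside contents and Proposition 2.3, we can choose $c_{i-1}\le c_i\le E_{i-1}$ with the following property.

**(∗)** Whenever the walker on $t_i$ ascends through $c_i$ blocks while outputting a content path, the blocks contain $c_{i-1}$ consecutive groups that begin and end with the same exit and output the same idempotent type.

**Lemma 6.1.** *Suppose all content paths of $t_i$ with $D$ distinguished letters are $c_i$-pumpable. Consider a part of a history that enters a node $\nu$ with a content sort, stays in its subterm, and ends by leaving $\nu$ or by entering some node. Suppose its output has $D4^D$ distinguished letters.*

*Then this output has a $c_{i-1}$-factorization whose $j$-fold copies, for every $j$, are output by the walker on terms derived from the nonterminal at $\nu$. If the history leaves $\nu$, the copies leave with the same exit.*

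*Proof.* Say that a letter of $t_i$ *contributes* if the walker outputs a distinguished letter while traversing it, or while visiting a sibling of its lower node. Callee letters contribute on the way up, and all others on the way down.

First suppose that the history leaves $\nu$ and outputs $4^D$ distinguished letters. The visited nodes form a binary tree. By always moving to the child that outputs more distinguished letters, we obtain a branch with at least $2D$ contributing letters. It ends in a $\mathsf{ret}$. At least $D$ of these letters contribute in the same direction. We distinguish them and pump the branch, with an idempotent $e$.

The walker can descend and ascend each copy with the same output types as before, by Lemma 3.1. If the letters contribute on the way down, the blocks give a factorization with idempotent $\lambda(e)$, and each additional block adds a factor of that type. If they contribute on the way up, (∗) gives an exit $r$ and an idempotent $\ell$ with $(r,\ell,r)\in U(e)$. The walker uses this triple in the additional blocks.

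Now suppose that the history ends by entering a node. If $D$ letters on the path to this node contribute, we pump that path as in the downward case. Otherwise, one of the callees visited on the way outputs $4^D$ distinguished letters, and the first part applies to it. ∎

**Lemma 6.2.** *For $1\le i\le k$, there is $D_i\le E_{2k-i-1}$, independent of $t_k$, such that all content paths of $t_i$ with $D_i$ distinguished letters are $c_i$-pumpable.*

*Proof.* For $i=k$, a content path involves only $E_{k-1}$ nonterminals. Its types lie in a monoid $M$ with $|M|\le E_{k-1}$ and $\operatorname{rl}(M)\le E_{k-2}$. The pigeonhole principle and Proposition 2.3 give the required factors, all between occurrences of one nonterminal. We repeat them.

Now consider a content path of $t_{i-1}$. It is the output of a part of a history on $t_i$, which we extend by unary choice nodes so that it ends with an entry. Let $w$ be the stack at its beginning. The history consists of a possible first visit to a subterm, ascents through some frames of $w$, and a final descent. The ascent through one frame includes at most one visit to a continuation.

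An $h$-stretch has fewer than $2|\hat M|$ segments and cells outside segments. By induction on $h$, there is therefore
$$H=(K_i|\hat M|c_i)^{O(\hat L)}\le E_{2k-i}$$
with the following property. If the ascents through $H$ frames of $w$ output distinguished letters, then these frames meet more than $|\hat M|(c_i+1)$ cells of a single middle, at some level.

Suppose this happens. Choose $c_i+1$ cell boundaries, separated by such cells, at which the prefix of the middle has the same type. Apply (∗) to the blocks between them, and let $W$ be the union of the resulting groups. Replacing $W$ by $W^j$ preserves the type of the middle, and hence the summary of $w$. The ascent through $W$ can be repeated on each copy. This gives $j$-fold copies from the same nonterminal of $\mathcal G_{i-1}$.

Otherwise, the distinguished letters are output during at most $H+1$ visits to subterms. Put $D_{i-1}=(H+1)D_i4^{D_i}\le E_{2k-i}$. Then Lemma 6.1 applies to one of the visits. The machine can perform the pumped visit on the same stack and then continue as before. Taking summaries gives the copies in $\mathcal G_{i-1}$. ∎

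Put $D=D_14^{D_1}\le E_{2k-1}$. Applying Lemma 6.1 to $t_1$, with the marked letters distinguished, gives:

**Corollary 6.3.** *If a content in $t_1$ can spell a word with $D$ rounds, then its nonterminal in $\mathcal G_1$ is unbounded.*

### 6.2 Proof of the Skeleton Theorem

**Existence.** Take a run of $\mathcal A$ on a word $w\in L_\Sigma^{\mathbf x,\mathbf y}$, and consider its order-$1$ term. Replace each maximal returning subterm that spells a word with at least $D$ rounds by a bracket with that content. Such subterms are calls of $\mathcal A$, so $\mathcal P_1$ generates the result.

By Lemma 3.2, the result is contained in $t_1$ for a suitable $t_k$. This yields a derivation tree of $w$ in $\mathcal G_1$. By Corollary 6.3, all its contents are at unbounded nonterminals. We turn the contents, and the subtrees spelling $\varepsilon$, into leaves.

Recall that the *Strahler number* of a tree is the largest height of a complete binary tree that embeds into it. Put $b=\lceil\log_2(|\Sigma|D)\rceil+1$. We claim that a returning subtree whose word uses $m$ distinct instructions has Strahler number at most $mb$.

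This is clear for $m=0$ and for brackets. A counterexample for $m$ would have $|\Sigma|D$ disjoint subtrees of Strahler number greater than $(m-1)b$. By induction, each of them uses all $m$ instructions. So the word has $D$ rounds, and the subtree would have been bracketed. Hence the whole tree has Strahler number $E_{2k-2}$.

Follow a path from the root, always moving to a child of largest Strahler number. The side subtrees of this path have smaller Strahler numbers than the root. Give each step of the path a type, consisting of its two nonterminals and the alphabets produced to its left and right. These types generate a monoid $M$ with $|M|\le E_{2k-1}$ and $\operatorname{rl}(M)=O(n)$.

By Proposition 2.3, a path longer than some $H\le E_{2k-1}$ has two consecutive factors of the same idempotent type. Together they form a derivation $X\Rightarrow^*uXv$. Each of $u,v$ is a product of two words with the same alphabet, so it is empty or lies in a gathering. We replace the two factors by a loop rule, which has the same type.

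We repeat this until the path has length at most $H$, and then treat the remaining side subtrees in the same way. The resulting skeleton has size $H^{E_{2k-2}}=E_{2k-1}$, and its language contains $w$.

**Soundness.** Fix a run on a word in the language of a skeleton, and fix the counter configurations at the ends of all its gatherings. Expand each loop rule by many repetitions of its derivation $X\Rightarrow^*uXv$. Expand each bracket leaf by a content with many rounds.

Every gathering is now represented by one of its words, with as many rounds as we like. Enlarging contents within their gatherings preserves orders of first and last appearances, and it does not destroy rounds. By Proposition 2.2, all the fixed configurations remain connected. So we have derived an accepting term. ∎

## 7 Comparison with Earlier Techniques

The closest construction is that of Mandel, Mascle and Zetzsche [4], who use stack summaries to compute downward closures of order-$2$ languages. For the subword order, inserted material is harmless. With continuous counters, it must be surrounded by two passes over the same path. This leads to unfoldings, and to the need for Proposition 4.5. Asada and Kobayashi [12] study a related form of monotone pumping, which beyond low orders rests on a conjecture. Our proof does not use it.

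Several ingredients are adapted from known ones:

- Terms of higher order are a sorted version of the derived algebras of Engelfriet and Schmidt [7] and Damm [8]. Guessing sets of returns goes back to Walukiewicz [9].
- Levels are a variant of Colcombet's deterministic splits [10].
- Losing a logarithm by passing to one branch, as in Lemma 6.1, follows Parys [11].
- Averaging continuous runs is standard [15], and abbreviating context-free loops follows [2].

## 8 Lower Bound

We now allow any $k\ge1$, and put $e_j=\exp_j(n)$. The stack provides loops of exactly $e_j$ iterations. The counters turn such a loop into exact zero tests, by the technique of [2, 1].

### 8.1 Long Loops

Long loops at order $2$ were constructed in [4]. We obtain them at all orders from higher-order numerals in the style of Jones [13].

**Lemma 8.1.** *For fixed $j\le2k-1$, one can construct in time polynomial in $n$ an order-$k$ pushdown automaton accepting only $a^{e_j}$. The same holds for any fixed concatenation of such words.*

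*Proof.* We give a recursion scheme of order $k$ with homogeneous types. It is safe: no argument contains a variable of smaller order than its own. The translation of [6] turns it into an automaton. That translation takes polynomial time, since its stack symbols are subterms of the scheme.

A Boolean has type $o\to o\to o$ and selects its first argument if it is true. A $1$-numeral is a tuple of $n$ Booleans, and a $(j+1)$-numeral is a function from $j$-numerals to Booleans. So $j$-numerals have order $j$ and represent the numbers below $e_j$ in binary. The rules are:
$$\begin{aligned}
\mathsf{Max}\,i\,x\,y&\to x,\\
\mathsf{Low}\,f\,i\,x\,y&\to\mathsf{Zero}\,i\,x\,\big(f\,(\mathsf{Pred}\,i)\,y\,(\mathsf{Low}\,f\,(\mathsf{Pred}\,i)\,x\,y)\big),\\
\mathsf{Zero}\,f\,x\,y&\to f\,\mathsf{Max}\,y\,(\mathsf{Low}\,f\,\mathsf{Max}\,x\,y),\\
\mathsf{Pred}\,f\,i\,x\,y&\to\mathsf{Low}\,f\,i\,(f\,i\,y\,x)\,(f\,i\,x\,y).
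\end{aligned}$$
Here $\mathsf{Low}$ tests whether all bits of $f$ below $i$ are zero. For $1$-numerals, the index $i$ is part of the nonterminal's name.

Let $\tau_0=o$ and $\tau_{b+1}=\tau_b\to\tau_b$. Let $T_1=a$, and for $b\ge2$ let $T_b\colon\tau_b$ compose its first argument with itself. For $1\le b\le j\le k-1$, a $j$-numeral $i$ and $f\colon\tau_b$, put
$$R\,i\,f\,\vec z\to\mathsf{Zero}\,i\,(T_{b+1}f\,\vec z)\,\big(R\,(\mathsf{Pred}\,i)\,(R\,(\mathsf{Pred}\,i)\,f)\,\vec z\big).$$
Then $R\,i\,f$ is the $2^{2^i}$-th iterate of $f$. Hence $R\,\mathsf{Max}\,(R\,\mathsf{Max}\,T_b)$ is the $e_{j+2}$-th iterate of $T_b$. Applying it to $T_{b-1},\dots,T_1,x$ yields $a^{e_{j+b+1}}x$.

This covers $e_3,\dots,e_{2k-1}$. The case $e_0$ is trivial. For $e_1$ and $e_2$, we use $n$ nonterminals, each composing the previous one with itself, starting from $T_1$ and $T_2$ respectively. ∎

### 8.2 Exact Computation

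**Registers.** A *register of capacity $\epsilon\le1$* is a pair of counters $r,\bar r$ whose sum is kept equal to $\epsilon$. A *test* consists of two instructions. The first moves mass from $\bar r$ to $r$, the second moves mass back, and both add the mass moved to a *step counter*. A test adds at most $2\epsilon$, with equality only if $r=0$ both before and after it.

A *move* is an instruction that takes mass from $r$ and adds fixed rational multiples of it elsewhere, followed by a test of $r$. Scaling makes these instructions integral.

We run phases $j=0,\dots,2k-1$, each with its own registers and step counter. Phase $j$ starts with capacity $\epsilon=1/e_j$ and performs exactly $4e_j$ moves, controlled by Lemma 8.1. The target value of its step counter is $8$. This forces every test to add $2\epsilon$, so every move empties its register. All registers that we move will be positive, so the intended runs exist.

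**Producing the next capacity.** Phase $j<2k-1$ has registers $u=\epsilon$ and $u'=0$. First, it repeats the following $e_j$ times: move $u$ to $u'$ with factor $1/2$, and move it back. This leaves $u=2^{-e_j}/e_j$.

Then it moves $u$ to $u'$ and back another $e_j$ times, each time also adding $u$ to the counters that start the next phase. These receive exactly $2^{-e_j}=1/e_{j+1}$. The capacity $1/e_0=1/n$ is given in $\mathbf x$. By induction, all phases have the intended capacities.

**The last phase.** Every language in $(2k-1)$-NEXP is accepted by a nondeterministic machine with two binary stacks within $e_{2k-1}$ steps, for $n$ polynomial in the input length. The stacks initially hold infinitely many zeros, and the first steps write the input. Each step pushes a bit, pops a bit, or idles. We keep the machine's state in the control of the pushdown automaton, and we require it to be accepting at the end.

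Besides $u=\epsilon$ and $u'=0$, the last phase has one register for each stack. As in [14], the stack $b_1b_2\cdots$ is stored as
$$\epsilon\sum_j(2b_j+1)4^{-j}\in[\epsilon/3,\epsilon).$$
The previous phase provides the initial values $\epsilon/3$ and their complements.

To push $b$, we divide by $4$ and add $(2b+1)\epsilon/4$. To pop $b$, we subtract $(2b+1)\epsilon/4$ and multiply by $4$. A wrong guess for $b$ would make the register negative or exceed its capacity, so it is impossible.

Scaling takes two moves through $u'$. Adding or subtracting a constant takes two moves, from $u$ to $u'$ and back. Idle steps move $u$ back and forth twice. So every step takes exactly four moves.

Finally, optional decrements reset all counters except the step counters. The target configuration is reachable iff the machine accepts. The instructions depend only on $k$, and they use $5(2k-1)+9=10k+4$ counters. This completes the proof of Theorem 2.4. ∎

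## 9 Conclusion

Reachability for order-$k$ pushdown automata with continuous counters is $(2k-1)$-NEXP-complete. The counters enter the upper bound in only three places: the averaging argument in Section 4.1, and Propositions 2.1 and 2.2.

**Collapse.** Lemma 3.2 separates the outermost stack from the inner ones, and collapse links prevent this separation. Whether reachability is elementary at each fixed order with collapse remains open here.

**Other storage.** It would also be interesting to know which other kinds of storage admit a form of pumping that is compatible with continuous counters.

## References

1. A. R. Balasubramanian, M. Hague, R. Majumdar, R. S. Thinniyam, G. Zetzsche. General decidability results for systems with continuous counters. arXiv:2511.21559, 2025.
2. A. R. Balasubramanian, R. Majumdar, R. S. Thinniyam, G. Zetzsche. Reachability in continuous pushdown VASS. POPL 2024. arXiv:2310.16798.
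3. M. Blondin, C. Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. LICS 2017.
4. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026. arXiv:2601.19466.
5. I. Jecker. A Ramsey theorem for finite monoids. STACS 2021. arXiv:2101.05895.
6. T. Knapik, D. Niwiński, P. Urzyczyn. Higher-order pushdown trees are easy. FoSSaCS 2002.
7. J. Engelfriet, E. M. Schmidt. IO and OI, I and II. J. Comput. Syst. Sci., 1977 and 1978.
8. W. Damm. The IO- and OI-hierarchies. Theor. Comput. Sci., 1982.
9. I. Walukiewicz. Pushdown processes: games and model-checking. Inf. Comput., 2001.
10. T. Colcombet. A combinatorial theorem for trees. ICALP 2007.
11. P. Parys. The complexity of the diagonal problem for recursion schemes. FSTTCS 2017.
12. K. Asada, N. Kobayashi. Pumping lemma for higher-order languages. ICALP 2017.
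13. N. D. Jones. The expressive power of higher-order types or, life without CONS. J. Funct. Program., 2001.
14. H. T. Siegelmann, E. D. Sontag. On the computational power of neural nets. J. Comput. Syst. Sci., 1995.
15. E. Fraca, S. Haddad. Complexity analysis of continuous Petri nets. Fundam. Informaticae, 2015.
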